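\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\hn}[1]{\mathbb{H}^{#1}}
\newcommand{\hf}[2]{\mathbb{H}^{#1}_{\mathbf{#2}}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\N}{\mathcal{N}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{The Hoffman--Osserman--Schoen theorem in symmetric spaces of dimension greater than three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ramos and Ripoll attached a Gauss map to the hypersurfaces of a symmetric space $N^n$ and used it to prove a Hoffman--Osserman--Schoen theorem (HOS theorem) when $n=3$. We study what happens for $n>3$.

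First, the theorem holds in every symmetric space of dimension four. A complete hypersurface of constant mean curvature $H$, with $3H^2+\Ric_N>0$ and Gauss image in a closed hemisphere, is invariant under the corresponding one parameter group of isometries. Nothing is assumed about its topology or growth. In $\hn4$ the condition is $|H|>1$, which is optimal.

Second, the theorem fails in $\hn5$ and in all but finitely many irreducible symmetric spaces of noncompact type. We also show that the Ricci bound cannot be lowered to the mean curvature of the horospheres in any complex, quaternionic or octonionic hyperbolic space, including the complex hyperbolic plane.
\end{abstract}

\section{Introduction}

By a theorem of Ruh and Vilms \cite{RV}, a hypersurface of $\R^n$ has constant mean curvature (CMC) exactly when its Gauss map is harmonic. Its best known global consequence is the following.

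\bigskip
\noindent Theorem (Hoffman--Osserman--Schoen \cite{HOS})

\medskip
\noindent\emph{Planes and circular cylinders are the only complete CMC surfaces of $\R^3$ whose Gauss image is contained in a closed hemisphere.}
\bigskip

Following \cite{FR,BR}, A. Ramos and J. Ripoll \cite{RR} defined a Gauss map $\N$ for an oriented hypersurface $M$ of any symmetric space $N^n$. It takes values in the unit pseudo sphere of a Lie algebra of Killing fields, and it is harmonic exactly when $M$ has CMC. Let $H$ be the normalized mean curvature of $M$, and let $\Ric_N$ be the minimum of the Ricci curvature of $N$. For $n=3$ and $2H^2+\Ric_N\ge0$ they proved that a complete $M$ whose Gauss image lies in the hemisphere determined by $V$ is invariant under the flow of $V$, with some provisos when $M$ is conformal to the plane. For product spaces, see also \cite{ER}.

The Gauss map exists in every dimension, but this application of it depends on uniformization. It is therefore natural to ask for which $N^n$ the following statement is true.

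\bigskip
\noindent\textbf{(HOS)} \emph{Let $M$ be a complete CMC hypersurface of $N$ with $(n-1)H^2+\Ric_N>0$. If $\N(M)$ lies in the closed hemisphere determined by $V\ne0$, then $M$ is invariant under the one parameter group generated by $V$.}
\bigskip

A counterexample has a positive Jacobi function, so it is stable. Thus (HOS) holds whenever complete stable hypersurfaces can be excluded. This is so in $\hn3$ \cite{dS}, in $\hn4$ if $|H|>\sqrt{64/63}$ \cite{De} (see also \cite{ENR}), and, according to a recent preprint, in $\R^n$ for $n\le12$ \cite{P1}. It is also so for properly embedded hypersurfaces of any $\R^n$ \cite{Ni}. However, F. Gaia, R. Mazzeo and I. Miranda \cite{GMM} have constructed complete stable hypersurfaces with $H>1$ in $\hn n$ for all $n\ge4$. Hence stability alone cannot give (HOS), even in $\hn4$. Our first result is that (HOS) is true nevertheless.

\begin{theorem}\label{thm1}
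Every symmetric space of dimension four satisfies \emph{(HOS)}.
\end{theorem}

In $\hn4$ the hypothesis is $|H|>1$, and the horospheres show that it cannot be weakened. Our second result is that dimension four is exceptional. Below, symmetric spaces are counted up to homothety.

\begin{theorem}\label{thm2}
Let $c>0$. With finitely many exceptions, every irreducible symmetric space $N^n$ of noncompact type contains a complete, properly embedded CMC hypersurface with $(n-1)H^2>c\,|\Ric_N|$ whose Gauss image lies in an open hemisphere. In particular, only finitely many of these spaces satisfy \emph{(HOS)}.
\end{theorem}

There is a second natural threshold, the volume entropy $h(N)$. In rank one it is $n-1$ times the mean curvature of the horospheres. By the divergence theorem, no entire Killing graph has $(n-1)|H|>h(N)$. The two thresholds agree in $\hn n$, but in general the second is smaller. We write $\hf kC$, $\hf kH$ and $\hf2O$ for the complex, quaternionic and octonionic hyperbolic spaces.

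\begin{theorem}\label{thm3}
Let $N^n$ be one of the spaces
\[
\hf kC,\ \hf kH\ \ (k\ge2),\qquad \hf2O,\qquad \hn2\times\hn2,\qquad \hn n\ \ (n=5\text{ or }n\ge7).
\]
Then $N$ contains a complete, properly embedded CMC hypersurface with $(n-1)H>h(N)$ whose Gauss image lies in an open hemisphere.
\end{theorem}

So (HOS) fails already in $\hn5$. Moreover, $\hf2C$ and $\hn2\times\hn2$ show that the Ricci bound of Theorem \ref{thm1} cannot be replaced by the entropy bound. With \cite{dS} for $\hn3$, we obtain:

\begin{corollary}
Let $N^n\ne\hn6$, $n\ge3$, be a rank one symmetric space of noncompact type. The conclusion of \emph{(HOS)} holds for all complete CMC hypersurfaces with $(n-1)|H|>h(N)$ if and only if $N$ is $\hn3$ or $\hn4$.
\end{corollary}

We do not decide the case of $\hn6$. Nor do we decide the immersed case in Euclidean or compact symmetric spaces of large dimension.

The proofs use several earlier ideas. Obtaining an invariant hypersurface as a limit of translates of a multigraph goes back to \cite{HRS,ER}. In dimension four the first such limit can have a circle of symmetries, and this is no contradiction. We use a flux argument to find a second Killing field, and then take a second limit. The examples are Killing graphs with infinite boundary values, reminiscent of Giusti's extremal solutions \cite{Gi}. Here the excess flux is carried to infinity by a non-unimodular group. The closest examples in the literature known to us are the entire Killing graphs of $\hn n$, $n\ge5$, in \cite{P2}, and the stable rotational hypersurfaces in \cite{Wa}. All of these have $H=1$.

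The paper is arranged as follows. Section \ref{pre} recalls the Gauss map. Theorem \ref{thm1} is proved in Section \ref{four}. Section \ref{tubes} gives a general existence theorem for complete Killing graphs inside tubes. It is applied in Section \ref{appl} to prove Theorems \ref{thm3} and \ref{thm2}.

\section{\label{pre}The Gauss map and the hemisphere condition}

Hypersurfaces are connected, immersed and oriented by a unit normal $\eta$. We write $B$ for the second fundamental form and put $(n-1)H=\dv_M\eta$. By passing to covers, we assume that $N$ is simply connected. Let $\G$ be the identity component of its isometry group, $\g$ the Lie algebra of $\G$, and $\zeta(V)$ the Killing field defined by $V\in\g$. The Gauss map of \cite{RR} is characterized by
\[
f_V:=\langle\zeta(V),\eta\rangle=\langle\N,V\rangle .
\]
We say that $\N(M)$ lies in the closed (open) hemisphere determined by $V$ if $f_V\ge0$ ($f_V>0$). On a Euclidean factor only translations are used in \cite{RR}; we allow all Killing fields.

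If $M$ has CMC, then \cite{FR,RR}
\begin{equation}\label{jacobi}
\Delta f_V+qf_V=0,\qquad q:=\Vert B\Vert^2+\Ric(\eta)\ge(n-1)H^2+\Ric_N .
\end{equation}
By the maximum principle, $f_V\ge0$ implies $f_V\equiv0$ or $f_V>0$. In the first case we say that $V$ is \emph{tangent} to $M$. It then induces a Killing field of $M$, and a complete $M$ is invariant under $\exp(\R V)$. In the second case $M$ is \emph{stable}, that is,
\[
\int_M|\nabla\psi|^2\ge\int_Mq\psi^2\qquad\text{for all }\psi\in C^\infty_c(M).
\]
Conversely, a complete noncompact stable hypersurface carries a positive solution of $\Delta f+qf=0$ \cite{FS}.

\section{\label{four}HOS theorem in symmetric spaces of dimension 4}

In this section $\dim N=4$, and $H$ is fixed with $\delta:=3H^2+\Ric_N>0$. Let $\mathcal C$ be the class of complete, simply connected, stable hypersurfaces with CMC $H$. Since $q\ge\delta$, the members of $\mathcal C$ are noncompact.

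Chodosh and Li \cite{CL} proved that a complete two-sided stable minimal hypersurface immersed in $\R^4$ is flat. By the usual blow-up argument, $\Vert B\Vert$ is therefore uniformly bounded on $\mathcal C$. Fix $o\in N$, and let $M\in\mathcal C$, $x_k\in M$ and $g_k\in\G$ with $g_k(x_k)=o$. A subsequence of the pointed immersions $(g_kM,x_k)$ converges smoothly to a complete immersion. Let $M'$ be the universal cover of the limit. By the Harnack inequality, positive Jacobi functions normalized at $x_k$ subconverge as well, so $M'\in\mathcal C$. We call $M'$ a \emph{limit} of $M$. Over each compact subset of $M'$, a piece of $g_kM$ is a normal graph that tends smoothly to zero.

\subsection{Symmetries of a stable hypersurface}

\begin{lemma}\label{sym}
Let $M\in\mathcal C$, and let $\mathfrak a\ne0$ be an abelian subalgebra of $\g$ whose elements are tangent to $M$. Then $\dim\mathfrak a=1$, and $\mathfrak a$ generates a circle action both on $M$ and on $N$.
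\end{lemma}

\begin{proof}
A Killing field of $N$ that vanishes on a hypersurface is zero. So $\mathfrak a$ embeds in the Lie algebra of $\operatorname{Isom}(M)$. The closure of the group it generates there is $\R^i\times T^j$. We show that $i=0$ and $j\le1$.

Suppose that $\operatorname{Isom}(M)$ has a closed subgroup $\R$. We use a symmetrization in the manner of \cite{SY}. The action is free and proper, so $\Sigma=M/\R$ is a complete surface. Let $K$ be its Gauss curvature and $\varrho$ the length of the generator. O'Neill's formulas give $\Scal_M\le2K-2\Delta_\Sigma\varrho/\varrho$. By the Gauss equation,
\[
q=\tfrac12\left(\Scal_N+9H^2+\Vert B\Vert^2-\Scal_M\right)\ge2\delta-K+\frac{\Delta_\Sigma\varrho}{\varrho}.
\]
The function $q$ is invariant, because it is invariant under a dense subgroup of $\R^i\times T^j$. Write $M\cong\Sigma\times\R$ and apply stability to $\psi(x)\chi(\tau/L)$, where $\chi$ is a fixed cut-off function. Letting $L\to\infty$, we get
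\begin{equation}\label{quot}
\int_\Sigma\varrho\left(|\nabla\psi|^2-q\psi^2\right)\ge0,\qquad\psi\in C_c^\infty(\Sigma).
\end{equation}
Put $\psi=\varphi\varrho^{-1/2}$ and $l=\log\varrho$. Integration by parts gives
\[
\int_\Sigma(2\delta-K)\varphi^2\le\int_\Sigma|\nabla\varphi|^2+\varphi\langle\nabla\varphi,\nabla l\rangle-\tfrac34\varphi^2|\nabla l|^2\le\frac43\int_\Sigma|\nabla\varphi|^2 .
\]
Thus $-\Delta+\frac34K-\frac32\delta\ge0$ on $\Sigma$. A complete surface on which $-\Delta+aK-c\ge0$, with constants $a>\frac14$ and $c>0$, is compact \cite[Theorem 2.8]{MPR}. So we may take $\psi=1$ in \eqref{quot}, which contradicts $q>0$. Hence $i=0$.

Suppose next that $T^2$ acts effectively and isometrically on $M$. The action has cohomogeneity one. Since $M$ is noncompact, the orbit space is a line or a half-line, and $M$ deformation retracts onto an orbit. There are no fixed points, because $O(3)$ contains no $T^2$. So this orbit is a circle or a torus, contradicting $\pi_1(M)=0$.

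Hence $\mathfrak a$ generates a circle action on $M$. An isometry of $N$ that fixes $M$ and $\eta$ is the identity, so the flow is periodic on $N$ too.
\end{proof}

\subsection{Invariant limits}

\begin{lemma}\label{limit}
Let $M\in\mathcal C$, and let $\mathfrak a=\mathfrak a_0\oplus\R V$ be an abelian subalgebra of $\g$. Assume that $\mathfrak a_0$, possibly zero, is tangent to $M$, and that $f_V>0$. Then there is a limit $M'$ of a sequence $g_kM$ such that $\Ad(g_k)\mathfrak a$ converges, in the Grassmannian, to an abelian subalgebra tangent to $M'$.
\end{lemma}

\begin{proof}
Define norms on $\g$ by $\Vert U\Vert_x^2=|\zeta(U)(x)|^2+|\nabla\zeta(U)(x)|^2$. They satisfy $\Vert\Ad(g)U\Vert_{g(x)}=\Vert U\Vert_x$. Set
\[
\varepsilon=\inf_{x\in M}\ \max\{f_U(x):U\in\mathfrak a,\ \Vert U\Vert_x=1\}.
\]

Suppose $\varepsilon=0$. Take a limit along a minimizing sequence $x_k$, with $\Ad(g_k)\mathfrak a\to\mathfrak a'$. No function $f_U$ with $U\in\mathfrak a$ changes sign on $M$. Hence no $f_{U'}$ with $U'\in\mathfrak a'$ changes sign on $M'$. Each $f_{U'}$ vanishes at the base point, so it vanishes identically, as required.

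It remains to exclude $\varepsilon>0$. The map
\[
\Psi:M\times\R\to N,\qquad\Psi(x,\tau)=\exp(\tau V)(x),
\]
is a local diffeomorphism. We claim that the pulled back metric is complete. Let $(x(s),\tau(s))$ be a curve of finite length. Its speed is $v=|x'+\tau'\zeta(V)(x)|$, so $|\tau'|f_V(x)\le v$. For each $x$ there is $U\in\mathfrak a_0$ with $\Vert V+U\Vert_x\le f_V(x)/\varepsilon$. For this $U$,
\[
|x'-\tau'\zeta(U)(x)|\le(1+1/\varepsilon)\,v .
\]
Let $d$ be the distance in $M$ to a fixed orbit of $\mathfrak a_0$. That orbit is compact by Lemma \ref{sym}. So $d$ is proper, $1$-Lipschitz and invariant under $\mathfrak a_0$. It follows that $|(d\circ x)'|\le(1+1/\varepsilon)v$, and $x(s)$ stays in a compact set. There $f_V$ is bounded below, so $\tau(s)$ is bounded too. This proves the claim.

Thus $\Psi$ is a covering map, and hence a diffeomorphism. So $N$ is noncompact, and it is foliated by hypersurfaces whose unit normal field has divergence $3H$. By the divergence theorem, every geodesic ball satisfies $3|H|\operatorname{Vol}(B_R)\le\operatorname{Area}(\partial B_R)$. Therefore $3|H|\le h(N)$. Bishop's theorem gives $h(N)^2\le-3\Ric_N$, and we obtain $\delta\le0$, a contradiction.
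\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Assume that $f_V>0$ on a complete hypersurface with CMC $H$. Its universal cover $M$ belongs to $\mathcal C$. Apply Lemma \ref{limit} with $\mathfrak a_0=0$. We obtain hypersurfaces $M_k=g_kM$ with limit $M'$, and positive multiples $V_k$ of $\Ad(g_k)V$ converging to some $V'\ne0$ tangent to $M'$. By Lemma \ref{sym}, $V'$ generates a circle action.

In particular $\ad V'$ is semisimple, and $\g=\mathfrak z\oplus[V',\g]$, where $\mathfrak z$ is the centralizer of $V'$. Hence the map $\G\times\mathfrak z\to\g$, $(g,U)\mapsto\Ad(g)U$, is a submersion at $(e,V')$. After multiplying the $g_k$ by elements tending to $e$, we may therefore assume that $V_k\in\mathfrak z$. Write
\[
V_k=a_kV'+s_kU_k,
\]
where $s_k\ge0$ and $U_k$ is a unit vector in a fixed complement of $\R V'$ in $\mathfrak z$. We may assume that $U_k\to U$. Then $U$ commutes with $V'$ and is independent of it.

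We claim that $f_U\ge0$ on $M'$. Let $\varphi\in C_c^\infty(M')$ be nonnegative, nonzero and invariant under the circle. Consider an immersed tubular neighborhood $M'\times(-\epsilon,\epsilon)$, and extend $\varphi$ so that it is constant on the normal geodesics. The field $\varphi\zeta(V')$ is divergence free and tangent to $M'$. Hence its flux through the normal graph $M_k$ is zero for large $k$. Integrating over this graph,
\[
0<\int_{M_k}\varphi f_{V_k}=s_k\int_{M_k}\varphi f_{U_k}.
\]
So the last integral is positive, and in the limit $\int_{M'}\varphi f_U\ge0$. Since $f_U$ is invariant under the circle, the claim follows.

If $f_U\equiv0$, the two-dimensional abelian algebra $\R V'\oplus\R U$ is tangent to $M'$. If $f_U>0$, Lemma \ref{limit} with $\mathfrak a_0=\R V'$ gives a member of $\mathcal C$ tangent to a two-dimensional abelian algebra. Both cases contradict Lemma \ref{sym}.
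\end{proof}

\section{\label{tubes}Complete Killing graphs inside tubes}

\subsection{Preliminaries}

From now on $N$ is of noncompact type. Let $S\subset\G$ be a closed, connected, \emph{non-unimodular} subgroup acting freely on $N$. Suppose that the orbit $Y=S(o)$ has codimension $m+1\ge2$, and let $r$ be the distance to $Y$. We call $Y$ \emph{admissible} if its normal exponential map is a diffeomorphism onto $N$ and $\Delta r=D(r)$ is a function of $r$ alone. Note that $D(r)\to\infty$ as $r\to0$.

For such a $Y$, the map $(s,y)\mapsto s(\exp_oy)$ identifies $S\times\R^{m+1}$ with $N$. We have $r=|y|$, and the volume element is $\sigma(y)\,ds\,dy$, with $ds$ a left Haar measure. Define
\[
t(s,y)=-\log\det\Ad_S(s).
\]
Since $S$ is not unimodular, its Lie algebra contains a vector $V$ with $\zeta(V)t=-1$. Also $\zeta(V)y=0$. The field $\nabla t$ is $S$-invariant and nowhere zero, and it is orthogonal to $\nabla r$.

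A left invariant field $U$ on $S$ has divergence $-\tr\ad U=dt(U)$ with respect to $ds$. So an $S$-invariant field $X$ on $N$, with $y$-component $X_y$, satisfies
\[
\dv X=dt(X)+\sigma^{-1}\dv_{\R^{m+1}}(\sigma X_y).
\]
Let $u$ be a smooth function on the closed ball $\mathbb B_R=\{|y|\le R\}$. Integration by parts gives
\begin{equation}\label{flux}
\int_{\mathbb B_R}e^u(\dv X)\,\sigma=\int_{\partial\mathbb B_R}e^u\,dr(X)\,\sigma-\int_{\mathbb B_R}e^u\,d(u-t)(X)\,\sigma .
\end{equation}

The graph $M_u=\{t=u(y)\}$ has the unit normal $\eta_u=\nabla(u-t)/|\nabla(u-t)|$, which is an $S$-invariant field. On $M_u$,
\begin{equation}\label{angle}
f_V=|\nabla(u-t)|^{-1}>0,\qquad (n-1)H=\mathcal M(u):=\dv\eta_u .
\end{equation}
The operator $\mathcal M$ is quasilinear and elliptic in the variable $y$, and its coefficients depend only on $y$ and $du$.

\subsection{The existence theorem}

\begin{proposition}\label{cap}
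Let $Y$ be admissible. Let $r_*>0$ satisfy $D(r)>D_*:=D(r_*)>0$ for $0<r<r_*$. Assume that the tube $T=\{r\le r_*\}$ carries an $S$-invariant Lipschitz vector field $Z$ with
\[
|Z|\le1,\qquad Z=\nabla r\ \text{ on }\partial T,\qquad\dv Z\le D_*,
\]
and that the last inequality is strict on some open set. Then $N$ contains a complete, properly embedded hypersurface with $(n-1)H=D_*$ and $f_V>0$.
\end{proposition}

\begin{proof}
Smooth $S$-invariant tensors are bounded on $T$. The constants $C$ and $c$ below depend only on $T$.

\emph{Step 1: barriers.} For $A\in\R$ put $F=Ar^2-t$, $E=\nabla t/|\nabla t|$ and $\omega=|\nabla t|^2/|\nabla F|^2$. Using $\Delta r^2=2+2rD$ and $\nabla t\perp\nabla r$, we find
\[
|\nabla F|\,\mathcal M(Ar^2)=A\left(2rD+2\omega-\omega\,\nabla^2r^2(E,E)\right)+O(1),
\]
uniformly in $A$. Along $Y$ the vector $E$ is tangent to $Y$, so $\nabla^2r^2(E,E)=O(r)$. Also $|\nabla F|^2=4A^2r^2+|\nabla t|^2$, so $|A|r\omega\le C$. Therefore
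\[
|\nabla F|\,\mathcal M(Ar^2)=2A(rD+\omega)+O(1),\qquad|\nabla F|\le2|A|r+C .
\]
Moreover $|A|(r+\omega)\to\infty$ uniformly on $T$ as $|A|\to\infty$. Given $R_0<r_*$, it follows that for large $A$
\[
\mathcal M(-Ar^2)<D_*<\mathcal M(Ar^2)\qquad\text{on }\mathbb B_{R_0}.
\]

\emph{Step 2: a gradient estimate.} We follow Korevaar's method \cite{Ko}. Let $\mathcal M(u)=D_*$, and write $f=f_V$. On $M_u$ we have $|\Delta t|\le C$ and, by \eqref{jacobi}, $\Delta f\le Cf$. The covector $dt$ is independent of $dy_1,\dots,dy_{m+1}$. Hence there is $c>0$ such that $|\nabla^{M_u}t|\ge c$ wherever $f\le c$. Fix $L>0$ with $L^2c^2-CL>C$, and let $\psi=e^{-Lt}-a$ with $a\ge0$. Where $f\le c$ we have $\Delta\psi>C\psi$. At an interior positive maximum of $\psi/f$ we have $\Delta\psi\le C\psi$. Consequently
\begin{equation}\label{grad}
f>c\quad\text{at every interior positive maximum of }\psi/f .
\end{equation}
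On $M_u$ the quotient $\psi/f$ depends only on $y$, so it attains its maximum over $\mathbb B_R$.

\emph{Step 3: the Dirichlet problem.} We claim that for each $R<r_*$ there is a smooth $u_R$ with
\[
\mathcal M(u_R)=D_*\ \text{ in }\mathbb B_R,\qquad u_R=0\ \text{ on }\partial\mathbb B_R .
\]
For small $R$, write $u(y)=Rv(y/R)$ and apply the implicit function theorem at $R=0$, $v=0$. The set of radii for which a solution exists is open, because the linearization of $\mathcal M$ has no zeroth order term.

For $R\le R_0<r_*$, Step 1 gives $|u_R|\le A(R^2-r^2)$. This bounds $u_R$, and it bounds $du_R$ on the boundary. Then \eqref{grad} with $a=0$ bounds $du_R$ everywhere. The H\"older gradient and Schauder estimates \cite[Chapters 13 and 6]{GT} show that the set of radii is closed in $(0,r_*)$. This proves the claim.

\emph{Step 4: the depth diverges.} Apply \eqref{flux} with $u=u_R$ and $X=\eta_u-Z$. We have
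\[
d(u-t)(X)=|\nabla(u-t)|\left(1-\langle\eta_u,Z\rangle\right)\ge0 .
\]
Therefore
\[
\int_{\mathbb B_R}e^{u_R}(D_*-\dv Z)\,\sigma\le\int_{\partial\mathbb B_R}\left(1-dr(Z)\right)\sigma .
\]
The right side tends to $0$ as $R\to r_*$. The factor $D_*-\dv Z$ is nonnegative, and it is positive on an open set. Hence $\Lambda_R:=-\min u_R\to\infty$.

\emph{Step 5: the limit.} Put $v_R=u_R+\Lambda_R\ge0$ and $w_R=e^{-Lv_R}-e^{-L\Lambda_R}$. Then $w_R\le1$, and $w_R=0$ on $\partial\mathbb B_R$. By \eqref{grad}, $f\ge cw_R$ on $M_{v_R}$. So $|dv_R|\le C/w_R$ wherever $w_R>0$. It follows that the functions $(w_R^+)^2$, extended by zero, are uniformly Lipschitz.

Along a sequence $R\to r_*$, the functions $w_R^+$ thus converge uniformly to a function $w$ that vanishes on $\partial\mathbb B_{r_*}$. By Step 4, $\max w=1$. Let $\Omega$ be a component of $\{w>0\}$. By the interior estimates, $v_R$ converges smoothly on compact subsets of $\Omega$ to $v=-L^{-1}\log w$, and $\mathcal M(v)=D_*$. Since $v\to+\infty$ at $\partial\Omega$, the graph $M_v$ is closed in $N$. It is therefore properly embedded and complete, and $f_V>0$ by \eqref{angle}.
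\end{proof}

\subsection{Construction of the field $Z$}

We say that an admissible $Y$ has \emph{drift} $b(r)>0$ if $N\setminus Y$ carries a smooth $S$-invariant field $W$ with
\[
W\perp\nabla r,\qquad|W|\le1,\qquad\dv W\ge b(r).
\]
Let $0<r_1<r_*$. Let $\theta$ be a smooth function decreasing from $\pi/2$ to $0$ on $[r_1,r_*]$, such that
\begin{equation}\label{theta}
D\cos\theta-(\theta'+b)\sin\theta\le D(r_*).
\end{equation}
Define $Z=\cos\theta\,\nabla r-\sin\theta\,W$ for $r\ge r_1$. For $r\le r_1$ define $Z=-\chi(r)W$, where $0\le\chi\le1$, $\chi(r_1)=1$ and $\chi=0$ near $0$. In the first region $\dv Z$ is at most the left side of \eqref{theta}, and in the second $\dv Z\le0$. So, if $D(r_*)>0$, the field $Z$ has the properties required in Proposition \ref{cap}. If $W$ is smooth on all of $N$ we may also take $r_1=0$, provided that \eqref{theta} is strict somewhere.

\begin{lemma}[wide tubes]\label{wide}
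Suppose that $D$ is strictly decreasing, $D\ge2$ and $D'(r)=o(e^{-2r})$ as $r\to\infty$. Suppose also that $b\ge\varepsilon e^{-r}$ for some $\varepsilon>0$. Then Proposition \ref{cap} applies for all large $r_*$.
\end{lemma}

\begin{proof}
Take $\theta=\frac\varepsilon2(r_*-r)e^{-r}$, and define $r_1$ by $\theta(r_1)=\pi/2$. Then $r_1\to\infty$ as $r_*\to\infty$, and $-\theta'=\theta+\frac\varepsilon2e^{-r}$. On $[0,\pi/2]$ we have $\theta\sin\theta\le2(1-\cos\theta)$ and $\sin\theta\ge2\theta/\pi$. So the left side of \eqref{theta} is at most
\[
D(r)-\frac\varepsilon2e^{-r}\sin\theta\le D(r)-\frac{\varepsilon^2}{2\pi}(r_*-r)e^{-2r}.
\]
When $r_1$ is large, the assumption on $D'$ shows that this is at most $D(r_*)$.
\end{proof}

\begin{lemma}[thin tubes]\label{thin}
Let $\beta>0$ and $r_*=(2\sqrt m+\pi)/\beta$. Suppose that $D\ge m/r$, $0<-D'\le m/r^2$ and $b\ge\beta$ on $(0,r_*]$. Then Proposition \ref{cap} applies, and $D(r_*)\ge\beta\sqrt m/6$.
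\end{lemma}

\begin{proof}
Take $r_1=2\sqrt m/\beta$ and $\theta=\frac\beta2(r_*-r)$. On $[r_1,r_*]$ we have $-D'\le\beta^2/4$. Hence
\[
D\cos\theta-D(r_*)\le\tfrac\beta2\,\theta\cos\theta\le\tfrac\beta2\sin\theta\le(\theta'+b)\sin\theta .
\]
Finally, $D(r_*)\ge m/r_*\ge\beta\sqrt m/6$.
\end{proof}

\section{\label{appl}Failure of HOS theorem}

\subsection{Tubes around totally geodesic submanifolds}

Let $Y\subset N$ be complete and totally geodesic. For a unit normal $\nu$, the Jacobi operator $R(\cdot,\nu)\nu$ preserves the tangent and normal spaces of $Y$. Denote its eigenvalues by $-\lambda_i^2$ on the tangent space, and by $-\mu_j^2$, $1\le j\le m$, on the normal vectors orthogonal to $\nu$. In all the cases below the stabilizer of $Y$ is transitive on the unit normal bundle (cf.\ \cite{BB,BT}). So these numbers do not depend on $\nu$, and
\begin{equation}\label{D}
D(r)=\sum_i\lambda_i\tanh\lambda_ir+\sum_{j}\mu_j\coth\mu_jr .
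\end{equation}
In particular $D\ge m/r$ and $-D'\le m/r^2$.

Suppose in addition that $Y$ has rank one and $\dim Y\ge2$. Let $S$ be its solvable Iwasawa group. Then $Y$ is admissible.

\begin{lemma}\label{drift}
Let $P_\nu$ be the orthogonal projection of $TY$ onto the sum of the eigenspaces with $\lambda_i\le1$. If $P_\nu$ has rank at least $2$, then $Y$ has drift $\varepsilon/\cosh r$ for some $\varepsilon>0$. If $P_\nu$ is the identity, one can take $\varepsilon=h(Y)$ and $W$ smooth on $N$.
\end{lemma}

\begin{proof}
Let $\phi$ be a Busemann function of $Y$ whose gradient is $S$-invariant. Identify $N$ with the normal bundle of $Y$. At the point $r\nu$, let $W_0$ be the horizontal lift of $P_\nu\nabla\phi$ for the normal connection. This field is $S$-invariant and tangent to the level sets of $r$. Along a normal geodesic it is a Jacobi field with zero initial derivative, so $|W_0|\le\cosh r$.

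The volume element of $N$ is a function of $r$ times that of the Sasaki metric. Also $P_\nu$ is parallel along any curve of $Y$ along which $\nu$ is parallel. Hence $\dv W_0=\tr(P_\nu\nabla^2\phi)$. The Hessian $\nabla^2\phi$ has constant nonnegative eigenvalues, a one-dimensional kernel and trace $h(Y)$. It now suffices to take $W=W_0/\cosh r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Give $\hn n$ curvature $-1$, and give the other rank one spaces curvature in $[-4,-1]$. There are two exceptions: $N=\hf2C$ is given curvature in $[-1,-\frac14]$, and both factors of $\hn2\times\hn2$ are given curvature $-2$. Choose $Y$ as in the following table, where superscripts denote multiplicities.

{\small
\[
\begin{array}{l|l|l|l|l}
N&Y&\lambda_i&\mu_j&D(r)\\\hline
\hn{2k+1},\ k\ge2&\hn k&1^{k}&1^{k}&2k\coth2r\\
\hf kC,\ k\ge3&\hn k&1^{k-1},2&1^{k-1}&(2k-2)\coth2r+2\tanh2r\\
\hf kH,\ k\ge2&\hf kC&1^{2k-2},2^2&1^{2k-2},2&(4k-2)\coth2r+4\tanh2r\\
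\hf2O&\hf2H&1^4,2^4&1^4,2^3&14\coth2r+8\tanh2r\\
\hf2C&\text{real plane}&\frac12,1&\frac12&2\coth2r\\
\hn2\times\hn2&\text{diagonal}&0,1&1&2\coth2r
\end{array}
\]}

In each row $D$ decreases strictly to $h(N)\ge2$, $D'=O(e^{-4r})$, and $P_\nu$ has rank at least $2$. Lemmas \ref{drift} and \ref{wide} give a hypersurface with $(n-1)H=D(r_*)>h(N)$.

There remains $N=\hn{2k}$ with $k\ge4$. Take $Y=\hn k$, and define $\alpha$ by $\sin\alpha=\tanh r$. Then
\[
\alpha'=\cos\alpha=\frac1{\cosh r},\qquad D=\frac{k-1}{\sin\alpha}+k\sin\alpha,\qquad b=(k-1)\cos\alpha .
\]
Let $r_*$ correspond to $\alpha=\pi/4$. The function $D$ is strictly decreasing on $(0,r_*]$. Since $k^2-4k+2>0$,
\[
D(r_*)=\frac{3k-2}{\sqrt2}>2k-1=h(N).
\]
Take $r_1=0$ and $\theta=\pi/2-2\alpha$. With $z=\cos\alpha\in[1/\sqrt2,1]$, the left side of \eqref{theta} equals
\[
(5k-5)z-(4k-6)z^3 .
\]
This has the value $D(r_*)$ at $z=1/\sqrt2$. For larger $z$ its derivative is less than $4-k\le0$. So \eqref{theta} holds, strictly for $r<r_*$, and Proposition \ref{cap} applies.
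\end{proof}

\subsection{Spaces of arbitrary rank}

We use the horospherical decomposition, as in the canonical extension of Berndt and Tamaru \cite{BT}. Let $2\rho$ be the sum of the positive restricted roots of $N$, counted with multiplicity. A proper subset $\Phi$ of the simple roots determines a totally geodesic submanifold $N_\Phi$ with simple roots $\Phi$, a flat group $A_\Phi$ tangent to $\Phi^\perp$, and a nilpotent group $U_\Phi$. One has $N\cong U_\Phi\times A_\Phi\times N_\Phi$, and the projection
\[
\varpi:N\to A_\Phi\times N_\Phi
\]
is a Riemannian submersion onto the Riemannian product. Its fibres are the orbits of $U_\Phi$. If $\rho_\Phi$ is the orthogonal projection of $\rho$ onto $\Phi^\perp$, then
\begin{equation}\label{sub}
\Delta(\varphi\circ\varpi)=(\Delta\varphi-2\,\partial_{\rho_\Phi}\varphi)\circ\varpi .
\end{equation}

Let $Y_0\subset N_\Phi$ be totally geodesic and satisfy \eqref{D}. Assume that it is an orbit of a connected subgroup $S_0$ of the solvable Iwasawa group of $N_\Phi$. The group $S=S_0A_\Phi U_\Phi$ is non-unimodular, and its orbit is $Y=\varpi^{-1}(A_\Phi\times Y_0)$. The normal geodesics of $Y$ are the horizontal lifts of those of $A_\Phi\times Y_0$. By \eqref{sub}, $Y$ is admissible, with the same $m$ and $D$ as $Y_0$. Taking for $W$ the horizontal lift of $-\rho_\Phi/|\rho_\Phi|$, we see that $Y$ has the constant drift $2|\rho_\Phi|$.

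\begin{proof}[Proof of Theorem \ref{thm2}]
It suffices to show that every infinite sequence of distinct irreducible spaces contains one with the required hypersurface. By Cartan's classification \cite{He}, we may assume that all the spaces are classical and that one of three cases occurs. In each case we apply Lemma \ref{thin}, which gives
\[
(n-1)^2H^2\ge m\beta^2/36 .
\]
We need this to exceed $c\,(n-1)|\Ric_N|$.

\emph{Case 1: rank one.} Here $N=\hf kF$ with $d=\dim_\R\mathbf F$ and $k\to\infty$. Take $Y=\hf jF$ with $j=\lfloor k/2\rfloor$. Then
\[
D=m\coth r+p\tanh r,\qquad m=d(k-j)-1,\quad p=dj+d-1 .
\]
By Lemma \ref{drift}, $Y$ has drift $(p-1)/\cosh r$. Put $\beta=(p-1)/2$. Both $m$ and $p$ are asymptotic to $n/2$. So $r_*\to0$, and the hypotheses of Lemma \ref{thin} hold for large $k$. Now $m\beta^2$ has order $n^3$, while $(n-1)|\Ric_N|$ has order $n^2$.

\medskip
In the other two cases let $\ell\ge2$ be the rank. Scale the metric so that, for orthonormal vectors $e_i$, the roots are either the $e_i-e_j$, or the $\pm e_i\pm e_j$ together possibly with $\pm e_i$ and $\pm2e_i$. The roots $e_i\pm e_j$ have multiplicity $d\in\{1,2,4\}$, and the roots $2e_i$ have multiplicity at most $3$. Let $\kappa\ge0$ be the multiplicity of $e_i$. We have $n=\ell+\sum_{\alpha>0} m_\alpha$, and $|\Ric_N|=\sum_{\alpha>0} m_\alpha\alpha(v)^2$ for any unit vector $v$ of the maximal flat. Hence, with an absolute constant $C$,
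\begin{equation}\label{count}
n\le C\ell(\ell+\kappa),\qquad|\Ric_N|\le C(\ell+\kappa),\qquad|2\rho|^2\ge C^{-1}\ell(\ell+\kappa)^2 .
\end{equation}

\emph{Case 2: $\ell$ is fixed and $\kappa\to\infty$.} Take $\Phi=\{e_\ell\}$. Then $N_\Phi$ has rank one, and we let $Y_0$ be a point. The function $D$ is strictly decreasing, $m\ge\kappa$, and $\beta=2|\rho_\Phi|\ge\kappa$. So $m\beta^2\ge\kappa^3$, while $(n-1)|\Ric_N|=O(\kappa^2)$.

\emph{Case 3: $\ell\to\infty$.} We may assume that $d$ is fixed. Fix $j\ge2$ and take $\Phi=\{e_1-e_2,\dots,e_j-e_{j+1}\}$. Then $N_\Phi$ is the symmetric space of $SL(j+1,\mathbf F)$, where $\dim_\R\mathbf F=d$, and its metric does not depend on $\ell$. Let $Y_0$ be the orbit of the block diagonal subgroup with blocks of sizes $j$ and $1$. It is totally geodesic. Its normal space is $\mathbf F^j$, and the isotropy group is transitive on the unit sphere of this space. Thus $m=dj-1$, and $D$ is a fixed function of the form \eqref{D}.

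The vector $\rho-\rho_\Phi$ is the half sum of the positive roots of $N_\Phi$, so it is bounded. Hence $\beta=2|\rho_\Phi|\ge|\rho|$ for large $\ell$. Then $r_*\to0$, and Lemma \ref{thin} applies. By \eqref{count},
\[
m\beta^2/36\ge c_1(j-1)(n-1)|\Ric_N|
\]
with an absolute constant $c_1>0$. It suffices to choose $j$ with $c_1(j-1)>c$.
\end{proof}

\noindent\textbf{Remark.} The complex hyperbolic plane appears in both Theorem \ref{thm1} and Theorem \ref{thm3}. With curvature in $[-4,-1]$, its horospheres have $H=4/3$, and $\Ric_N=-6$. Complete CMC hypersurfaces with Gauss image in an open hemisphere exist for every $H$ slightly greater than $4/3$, and for no $H>\sqrt2$. We do not know the optimal value.

\end{document}
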